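\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BS}{\overline{BS}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{span}

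\begin{document}

\title{N\'eron-Severi Lie algebras of Schubert varieties in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the N\'eron-Severi Lie algebra of every Schubert variety in a full flag variety, and more generally of every indecomposable Soergel module of a finite Coxeter group. It is a product of split symplectic and orthogonal algebras, whose factors can be read off from a reduced expression. The same description holds for infinite Coxeter groups, away from an obstruction of affine type.
\end{abstract}

\section*{Introduction}

By the hard Lefschetz theorem, every ample class on a complex projective variety $X$ is part of an $\frsl_2$-triple acting on the intersection cohomology $IH(X)$. Looijenga and Lunts \cite{LL} showed that these triples generate a semisimple Lie algebra $\frg_{NS}(X)$, the N\'eron-Severi Lie algebra. It lies in the Lie algebra $\aut(IH(X))$ of endomorphisms preserving the signed intersection form, and we call it \emph{maximal} if the two coincide. They proved maximality for the flag variety of a simple group and asked for the answer in the case of Schubert varieties.

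Patimo \cite{P1} took up this question, and extended the definition to an algebra $\frg_{NS}(w)$ attached to the indecomposable Soergel module $M_w$ of an element $w$ of a Coxeter group $W$. Let $\calI_w$ be the directed graph on the support $S_w$ of $w$ with an arrow $s\to t$ whenever $ts\leq w$ and $st\neq ts$. His main theorem says that, for a Weyl group, $\frg_{NS}(w)$ is maximal if $\calI_w$ is connected and has no sinks. His thesis \cite{P2} extends this criterion to finite Coxeter groups and settles type $A$ completely. In the other types the elements with a sink, which include all Coxeter elements, were not classified. An example in \cite{P1} shows that the graph alone cannot decide the answer.

Here we give the answer in all types. Call $J\subset S_w$ a \emph{leaf} of $w$ if there is a sink $u$ adjacent to $J$ such that $J$ is a connected component of $S_w\setminus\{u\}$, and if $ws<w$ for all $s\in J$. If $J_1,\ldots,J_k$ are the leaves, then
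$$w=x_1\cdots x_m\,w_{J_1}\cdots w_{J_k},$$
where $w_J$ is the longest element of $W_J$ and the supports of the $x_i$ are the connected components of $S_w\setminus\bigcup J_i$. Our main result, Theorem \ref{main}, states that for every element of every finite Coxeter group
$$\frg_{NS}(w)=\prod_{i=1}^m\aut(M_{x_i})\times\prod_{i=1}^k\aut(M_{w_{J_i}}),$$
and that each factor is simple and split. In particular, if $\ell(w)\geq3$, then $\frg_{NS}(w)$ is maximal if and only if $\calI_w$ is connected and $w$ has no leaf.

The theorem also holds for infinite Coxeter groups, a case left open in \cite{P1}, provided that a certain terminal part of $\calI_w$ is not of affine type. This hypothesis cannot be dropped. In the Appendix we show, with no hypothesis at all, that every simple factor of $\frg_{NS}(w)$ is either a full symplectic or orthogonal algebra or a copy of $\frsl_2$. Two questions remain open for infinite groups. We do not give the exact list of factors in the affine case. Moreover, $M_w$ can be a proper summand of the module obtained from the Soergel bimodule $B_w$ \cite{P4}, and we do not treat the other summands.

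The general strategy is that of \cite{P1}: a simple N\'eron-Severi algebra is maximal, and a non-simple one forces the quadratic relations of $M_w$ to split. The new ingredient is positivity. In \S1 we show that the volume polynomial of a tensor factor is increasing in nef directions. After recalling Soergel modules in \S2, we prove the maximality statement for an arbitrary Coxeter group in \S3. In \S4 we combine positivity with the Perron-Frobenius theorem to list the possible splittings of the quadratic relations. A computation with the volume polynomial then detects the leaves.

\subsection*{Notation}
Vector spaces are real unless otherwise stated, and we omit grading shifts. We write $L(n)$ for the irreducible $\frsl_2$-module of dimension $n+1$, and $D_\omega$ for the derivative in the direction $\omega$. Inequalities between vectors or matrices are meant entrywise. A \emph{descent} is always a right descent.

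\section{Lefschetz modules}

Let $M$ be a finite dimensional graded vector space, and let $h$ act on $M^k$ by $k$. Suppose that a finite dimensional vector space $V$ acts on $M$ by commuting operators of degree $2$. An element $\lambda\in V$ is \emph{Lefschetz} if $\lambda^k:M^{-k}\to M^k$ is bijective for all $k\geq0$. It is then part of a unique $\frsl_2$-triple $(\lambda,h,f_\lambda)$. We denote by $\frg(V,M)$ the Lie algebra generated by the image of $V$ and all the $f_\lambda$. If Lefschetz elements exist and $\frg(V,M)$ is semisimple, then $M$ is a \emph{Lefschetz module}.

Suppose that $M$ lives in degrees $-d,-d+2,\ldots,d$ and has a non-degenerate symmetric form $\langle\cdot,\cdot\rangle$, pairing $M^k$ with $M^{-k}$, for which $V$ is self-adjoint. Put $\phi(x,y)=(-1)^{k(k-1)/2}\langle x,y\rangle$ for $x\in M^k$, and let $\aut(M)$ be the Lie algebra preserving $\phi$. A Lefschetz element $\rho$ is a \emph{polarization} if $\langle x,\rho^kx\rangle$ is $(-1)^{(d-k)/2}$-definite on the kernel of $\rho^{k+1}$ in $M^{-k}$, for all $k\geq0$.

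We use the following facts from \cite[(1.1), (1.2), (1.6)]{LL}; see also \cite[\S1]{P1}.
\begin{enumerate}[(L1)]
\item In an $\frsl_2$-triple $(e,h,f)$ of $\frgl(M)$, the element $f$ commutes with everything that commutes with $e$ and $h$. It lies in every semisimple subalgebra containing $e$ and $h$.
\item If $V$ contains a polarization, then $\frg(V,M)$ is semisimple and is contained in $\aut(M)$.
\item For non-zero Lefschetz modules, $\frg(V_1\oplus V_2,M_1\otimes M_2)=\frg(V_1,M_1)\times\frg(V_2,M_2)$.
\item Over $\bbC$, if $M$ is irreducible and $\frg(V,M)=\frg_1\times\frg_2$, then $M=M_1\otimes M_2$ for irreducible Lefschetz modules $M_i$ with $\frg_i=\frg(V,M_i)$.
\end{enumerate}
By (L1), an irreducible Lefschetz module is indecomposable as a graded $\Sym(V)$-module.

\subsection{Positivity of tensor factors}

Assume now that $M$ is irreducible under $\frg=\frg(V,M)$, that $d>0$ and $M^{-d}=\bbR\one$, and that $\calC\subset V$ is a non-empty open convex cone of polarizations. Since $M^{-d}$ is a line, $M$ is absolutely irreducible. The \emph{volume polynomial} of $M$ is $P(\lambda)=\langle\one,\lambda^d\one\rangle$.

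\begin{lemma}\label{index}
Let $\rho\in\calC$, and let $\xi\in\frg$ be of degree $2$ with $[\xi,\rho]=0$ and $\xi\one\neq0$. Then $F(\tau)=\langle\one,(\rho+\tau\xi)^d\one\rangle$ satisfies $(\log F)''(0)<0$.
\end{lemma}
\begin{proof}
By (L2), $\xi$ is self-adjoint. Write $\xi\one=c\rho\one+y$ with $\rho^{d-1}y=0$. Then
$$(\log F)''(0)=-dc^2+d(d-1)\langle y,\rho^{d-2}y\rangle/F(0),$$
where $y=0$ and the last term is absent if $d=1$. This is negative because $\rho$ is a polarization.
\end{proof}

\begin{prop}\label{positive}
Every simple ideal of $\frg$ is absolutely simple. If $\frg=\frg_1\times\frg_2$ with $\frg_1,\frg_2\neq0$, then $M=M_1\otimes M_2$ with $\frg_i=\frg(V,M_i)$ and $\one=\one_1\otimes\one_2$. Moreover $P=P_1P_2$, where $P_i$ is homogeneous of positive degree, is positive on $\calC$, and satisfies:
\begin{enumerate}[i)]
\item if $\omega\in V$ and $\omega\one_i=0$, then $P_i$ is invariant under translation by $\omega$;
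\item if $\omega\in\overline{\calC}$ and $\omega\one_i\neq0$, then $D_\omega P_i(\rho)>0$ for all $\rho\in\calC$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider first a decomposition of $\frg\otimes\bbC$ into non-zero ideals $\frg_i$, with projections $\pi_i$. By (L4) we get tensor factors $M_i$. Their lowest degree parts are lines $\bbC\one_i$, in degrees $-d_i<0$. Define $P_i(\lambda)$ as the coordinate of $\lambda^{d_i}\one_i$ in the line $M_i^{d_i}$. After normalizing,
\begin{equation}\label{factor}
\Big\langle\one,\Big(\sum_i\pi_i\lambda_i\Big)^d\one\Big\rangle=\prod_iP_i(\lambda_i)\qquad\text{for all }\lambda_i\in V\otimes\bbC.
\end{equation}
Suppose that $\frg_1$ is simple and different from its complex conjugate. For $\rho\in\calC$, the element $\xi=\sqrt{-1}\,(\pi_1\rho-\overline{\pi_1\rho})$ is real, and \eqref{factor} gives $F(\tau)=F(0)(1+\tau^2)^{d_1}$. This contradicts Lemma \ref{index}. Hence all ideals are defined over $\bbR$, and so are the factors $M_i\cong U(\frg_i)\one$.

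The factorization of $P$ follows from \eqref{factor}, and we can choose the signs so that $P_i>0$ on $\calC$. Part i) holds because $V$ acts by commuting operators. For ii), apply Lemma \ref{index} to $\xi=\pi_i\omega$ at the points $\rho+\tau\omega\in\calC$. By \eqref{factor}, $\log P_i(\rho+\tau\omega)$ is strictly concave for $\tau\geq0$. It is the logarithm of a positive non-constant polynomial, so it tends to $+\infty$. Therefore its derivative is everywhere positive.
\end{proof}

\section{Soergel modules}

Let $(W,S)$ be a Coxeter system with $S$ finite, and put $a_{st}=2\cos(\pi/m_{st})\geq0$ for $s\neq t$. We use the real realization $\frh$ of \cite{EW}. It has linearly independent simple roots $\alpha_s\in\frh^*$ and linearly independent simple coroots $\alpha_s^\vee\in\frh$, with $\alpha_s(\alpha_t^\vee)=-a_{st}$. Let $R=\Sym(\frh^*)$, with $\frh^*$ in degree $2$. For a reduced expression $\underline w=s_1\cdots s_\ell$ of $w$, put
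$$\BS(\underline w)=\bbR\otimes_{R^{s_1}}R\otimes_{R^{s_2}}\cdots\otimes_{R^{s_\ell}}R,$$
with $R$ acting on the last factor. Its lowest degree part is spanned by $\one=1\otimes\cdots\otimes1$, in degree $-\ell$.

Let $B_w$ be the indecomposable Soergel bimodule. Then $IH_w:=\bbR\otimes_RB_w$ is a summand of $\BS(\underline w)$ containing $\one$. By \cite[Theorems 1.3 and 1.4]{EW}, every dominant regular element of $\frh^*$ is a polarization of $IH_w$. Hence $\one$ generates an irreducible Lefschetz summand $M_w\subseteq IH_w$, which inherits these polarizations. By Krull-Schmidt, $M_w$ is the unique indecomposable summand of $\BS(\underline w)$ that is non-zero in degree $-\ell$.

\begin{definition}
The \emph{N\'eron-Severi Lie algebra} of $w$ is $\frg_{NS}(w)=\frg(\frh^*,M_w)$.
\end{definition}

By (L1), this is the image of $\frg(\frh^*,IH_w)$ in $\frgl(M_w)$. If $W$ is finite, then $M_w=IH_w$. Indeed, by \cite[Theorem 2]{P4} the module $IH_w$ is indecomposable over the reduced structure algebra, which for finite $W$ is the coinvariant algebra, a quotient of $R$. If $W$ is a Weyl group, then $IH_w$ is the intersection cohomology of the Schubert variety $X_w$ \cite{S}, so $\frg_{NS}(w)=\frg_{NS}(X_w)$.

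Fix $w\neq e$. Let $E\subseteq\frh$ be the span of the $\alpha_s^\vee$ with $s\in S_w$. Let $V=E^*$, with dual basis $\{\omega_s\}$, and write $v_s=\omega_s(v)$ for $v\in E$. Invariants of $W_{S_w}$ slide across all the tensor signs, so those of positive degree act by zero on $\BS(\underline w)$. In particular the annihilator of $E$ acts by zero, and we may replace $R$ by $\Sym(V)$. We take for $\calC$ the open cone spanned by the $\omega_s$.

Let $\partial_x$, for $x\in W$, be the Demazure operators.

\begin{lemma}\label{ann}
For $f\in\Sym(V)$ we have $f\one=0$ if and only if $\partial_xf(0)=0$ for all $x\leq w$.
\end{lemma}
\begin{proof}
The map $R\otimes_{R^s}R\to R\oplus R$, $f\otimes g\mapsto(fg,f\partial_sg)$, is an isomorphism of left $R$-modules. Iterating, we find an isomorphism $\BS(\underline w)\cong\bbR^{2^\ell}$ which sends $f\one$ to the collection of numbers $\partial_{s_{i_1}}\cdots\partial_{s_{i_k}}f(0)$, for $i_1<\cdots<i_k$. Such a product of Demazure operators is $\partial_x$ if the subword is a reduced expression of $x$, and is zero otherwise.
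\end{proof}

In particular $V$ embeds into $M_w$ by $\lambda\mapsto\lambda\one$, and the volume polynomial of $M_w$ is proportional to
$$P_w(\lambda):=(\partial_we^\lambda)(0).$$

\begin{lemma}\label{chev}
If $\lambda\in\overline\calC$ and $\lambda(\alpha_t^\vee)>0$ for all descents $t$ of $w$, then $P_w(\lambda)>0$.
\end{lemma}
\begin{proof}
The Chevalley formula \cite{KK} gives $\ell(w)P_w(\lambda)=\sum_\beta\lambda(\beta^\vee)P_{ws_\beta}(\lambda)$, where $\beta$ runs over the positive roots with $\ell(ws_\beta)=\ell(w)-1$. By induction all terms are non-negative. We have $\lambda(\beta^\vee)>0$ for each such $\beta$, because $w$ is minimal in its coset modulo the stabilizer of $\lambda$. Finally, the descents of $s_1w$ are descents of $w$, so the term with $ws_\beta=s_1w$ is positive by induction.
\end{proof}

\section{Simple ideals of the N\'eron-Severi algebra}

\subsection{A distinguished subalgebra}

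For a Weyl group, a descent $t$ of $w$ makes $X_w$ a $\mathbb P^1$-bundle, and this produces a copy of $\frsl_2$ in $\frg_{NS}(w)$; see \cite[(5.6)]{LL} and \cite[\S3.2]{P1}. We need an algebraic version. By \cite{Wi}, we have $IH_w\cong U\otimes_{R^t}R$, where $U$ is the singular Soergel module attached to $wt$ and $\{t\}$. By \cite[Theorem 5.1]{P3}, any $\eta\in\frh^*$ which vanishes on $\alpha_t^\vee$ and is positive on the other simple coroots is Lefschetz on $U$.

\begin{prop}\label{sub}
Let $t$ be a descent of $w$. Then $\frg_{NS}(w)$ contains commuting $\frsl_2$-triples $(e',h',f')$ and $(e_t,h_t,f_t)$, the first possibly zero, such that $h=h'+h_t$ and $h_t$ has eigenvalues $\pm1$ on $M_w$. Moreover, $\alpha_t$ is a sum of eigenvectors of $\ad h_t$ with eigenvalues $\pm2$.
\end{prop}
\begin{proof}
It suffices to prove this for $\frg=\frg(\frh^*,IH_w)$ and to restrict to $M_w$. Write $IH_w=U\oplus U\alpha_t$. Let $h_t$ be $-1$ on $U$ and $1$ on $U\alpha_t$, and put $h'=h-h_t$. Since $\eta$ is Lefschetz on $U$, there is a triple $(\eta,h',f')$ in $\frgl(IH_w)$ which acts in the same way on both summands.

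Conjugation by the involution $h_t$ fixes $h$ and sends $\lambda\in\frh^*$ to $t(\lambda)$. Hence it preserves $\frg$, as well as the orthogonal complement $\frg^\perp$ of $\frg$ for the trace form. Let $k$ and $g$ be the components of $h'$ and $f'$ in $\frg^\perp$. Like $h'$, the element $k$ commutes with $h$ and with $h_t$, so $[h',k]=0$. Projecting the relations of the triple to $\frg^\perp$ gives $[\eta,k]=0$ and $k=[\eta,g]$. A highest weight vector of weight zero in the image of $\ad\eta$ vanishes, so $k=0$. Thus $h',h_t\in\frg$, and $f'\in\frg$ by (L1).

Multiplication by $\alpha_t$ exchanges $U$ and $U\alpha_t$, which proves the last assertion. Its component $e_t$ of $\ad h_t$-weight $2$ lies in $\frg$ and is the obvious bijection $U\to U\alpha_t$. Let $f_t$ be the inverse bijection, extended by zero. Then $f_t\in\frg$ by (L1). The two triples commute, and we take $e'=\eta$.
\end{proof}

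\subsection{Maximality}

In \cite{P1}, the passage from simplicity to maximality is taken from Dynkin's tables. We use instead the classical list of representations on which a coweight has only two eigenvalues (cf.\ \cite[\S1.3]{De}). This list contains spin representations, which we exclude by the argument of \cite[(1.15)]{LL}.

\begin{prop}\label{maximal}
Let $t$ be a descent of $w$. Then $h_t$ and $\alpha_t$ lie in a single simple ideal $\frg_1$ of $\frg_{NS}(w)$. If $M_1$ is the corresponding tensor factor of $M_w$ and $\dim M_1=2N$, then $\frg_1$ is the full Lie algebra $\aut(M_1)$ of the invariant form on $M_1$. It is isomorphic to $\frsp_{2N}(\bbR)$ or $\frso_{N,N}(\bbR)$.
\end{prop}
\begin{proof}
The components of $h_t$ in the simple ideals act on different tensor factors, each with a symmetric spectrum. Since $h_t$ has only two eigenvalues, only one component is non-zero. Its ideal $\frg_1$ contains $e_t$, $f_t$ and $\alpha_t$. The module $M_1$ is self-dual because $M_w$ is. The two eigenspaces of $h_t$ are isotropic for its invariant form, so this form is split. It remains to prove $\frg_1=\aut(M_1)$. For this we complexify, and we replace $h$ and the first triple by their projections to $\frg_1$.

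Choose a Cartan subalgebra and positive roots for which $h_t$ is dominant. The eigenvalues of $\ad h_t$ lie in $\{0,\pm2\}$, so $h_t=2\varpi_i^\vee$ for a minuscule coweight $\varpi_i^\vee$. As $h_t$ is conjugate to $-h_t$, the node $i$ is fixed by the opposition involution. The highest weight of $M_1$ takes the value $1$ on $h_t$. The possible pairs, up to diagram automorphisms, and the values of the fundamental weights on $h_t$ are as follows \cite[Planches]{Bou}.
$$\begin{array}{l|l|l}
\text{type}&i&\varpi_1(h_t),\ \varpi_2(h_t),\ \ldots\\ \hline
A_{2n-1}&n&1,2,\ldots,n,\ldots,2,1\\
B_n\ (n\geq2)&1&2,\ldots,2,1\\
C_n&n&1,2,\ldots,n\\
D_n\ (n\geq4)&1&2,\ldots,2,1,1\\
D_n\ (n\geq 4\text{ even})&n&1,2,\ldots,n-2,\ (n-2)/2,\ n/2\\
E_7&7&2,3,4,6,5,4,3
\end{array}$$
Type $E_7$ is impossible, and in type $A$ self-duality forces $n=1$. In the third and fifth rows $M_1$ is the standard representation, or an $8$-dimensional representation of $\frso_8$. In all these cases $\frg_1=\aut(M_1)$.

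In the two remaining rows $\frg_1=\frso(Y)$ and $M_1$ is a spin or half-spin representation. Under $(e_t,h_t,f_t)$, the space $Y$ is the sum of $L(2)$ and trivial modules. The commuting triple $(e',h',f')$ acts trivially on this $L(2)$, so $L(2)$ also occurs in $Y$ for the diagonal triple, whose semisimple element is $h$. The isomorphism type of an $\frsl_2$-module depends only on $h$. So $L(2)$ occurs in $Y$ for the triple $(\rho,h,f_\rho)$, where $\rho\in\calC$.

Since $\frg_1$ is evenly graded and $Y$ is irreducible, all weights of $h$ on $Y$ are even. Hence $Y$ has $r:=\dim Y^0$ irreducible $\frsl_2$-summands. The weights of $M_1$ are of the form $\frac12(\pm\varepsilon_1\pm\cdots\pm\varepsilon_n)$. So the lowest degree part of $M_1$ has dimension $2^{(r-1)/2}$ in type $B$ and $2^{r/2-1}$ in type $D$. This dimension is $1$. In type $B$ we get $Y=L(2)$, which is absurd. In type $D$ we get $Y=L(2)\oplus L(2j)$ with $j\geq2$.

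Every $\lambda\in V$ acts on $Y$ as a highest weight vector of weight $2$ in $\frgl(Y)$, or as zero. If $j\geq3$, then $L(2)\otimes L(2j)$ does not contain $L(2)$, so $V$ preserves both summands of $Y$. By (L1) so does $\frg_1$, a contradiction. Thus $j=2$, so $\frg_1=\frso_8$ and $\dim M_1=8$. Again $\frg_1=\aut(M_1)$.
\end{proof}

\section{Tensor decompositions of Soergel modules}

\subsection{The graph and the quadratic relations}

Recall that $\calI_w$ has vertex set $S_w$, with an arrow $s\to t$ if $a_{st}\neq0$ and $ts\leq w$. Thus $s\to t$ means that $s$ and $t$ are adjacent in the Coxeter graph and that, in a reduced expression of $w$, some $t$ precedes some $s$. Every edge carries at least one arrow. A descent has arrows to all its neighbours, and a \emph{sink} is a vertex with no outgoing arrow. We call $w$ \emph{connected} if $\calI_w$ is.

\begin{definition}
A \emph{cluster} of $w$ is a connected component of the graph on $S_w$ formed by the edges carrying both arrows. For a cluster $Z$, let $Z^+$ be the set of vertices outside $Z$ which receive an arrow from $Z$. We call $Z$ \emph{closed} if $Z^+=\emptyset$, and \emph{affine} if $W_Z$ is an affine Coxeter group.
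\end{definition}

We identify $\Sym^2(V)$ with the space of symmetric bilinear forms on $E$, and with symmetric matrices, via $A=\sum A_{st}\omega_s\omega_t$. The $W_{S_w}$-invariant form $q$ is given by $q_{st}=\alpha_s(\alpha_t^\vee)$. We use the following form of the Perron-Frobenius theorem \cite[Chapter 4]{Kac}.
\begin{enumerate}[(PF)]
\item Let $G$ be the restriction of $q$ to a connected subset $J$, and suppose that $G\nu\geq0$ for some $\nu>0$. If $G\nu\neq0$, then $G$ is positive definite, $W_J$ is finite and $G^{-1}>0$. If $G\nu=0$, then $W_J$ is affine and $G$ has a one-dimensional radical.
\end{enumerate}

Let $K=\{A\in\Sym^2(V)\mid A\one=0\}$. For $s\neq t$ one computes $\partial_t\partial_sA=2A_{st}+a_{st}A_{ss}$. Put $b_s=A_{ss}/2$. By Lemma \ref{ann}, $A$ lies in $K$ if and only if
\begin{equation}\label{K}
A_{st}=-a_{st}b_s\ \text{ whenever }s\to t,\qquad A_{st}=0\ \text{ whenever $s\neq t$ are not adjacent.}
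\end{equation}
So $A\mapsto b$ identifies $K$ with the space of functions on $S_w$ that are constant on clusters. Let $q^Z\in K$ correspond to the indicator function of $Z$. These forms are a basis of $K$. The non-zero entries of $q^Z$ are
$$q^Z_{ss}=2\quad(s\in Z),\qquad q^Z_{sr}=q^Z_{rs}=-a_{sr}\quad(s\in Z,\ s\to r).$$

\subsection{Reduction to connected elements without leaves}

Let $u$ be a sink. In a reduced expression of $w$ the letter $u$ precedes all its neighbours, so it occurs only once and can be moved to the front. If $J$ is a connected component of $S_w\setminus\{u\}$, we can therefore write
\begin{equation}\label{xy}
w=xy,\qquad S_x=S_w\setminus J,\qquad S_y=J,
\end{equation}
where a reduced expression $\underline x$ of $x$ begins with $u$. The other letters of $\underline x$ fix $\omega_u$, so $\omega_u$ acts on $\BS(\underline x)$ through the two-dimensional first factor. Hence
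\begin{equation}\label{square}
\omega_u^2=0\quad\text{and}\quad\alpha_s=-a_{su}\omega_u\ \text{ for }s\in J,\qquad\text{as operators on }\BS(\underline x).
\end{equation}

\begin{definition}
The set $J$ is a \emph{leaf} of $w$ if it is adjacent to $u$ and all its elements are descents of $w$. The second condition means that $W_J$ is finite and $y=w_J$.
\end{definition}

\begin{prop}\label{reduction}
Distinct leaves are disjoint. If $J_1,\ldots,J_k$ are the leaves of $w$, then
\begin{equation}\label{canonical}
w=x_1\cdots x_m\,w_{J_1}\cdots w_{J_k},
\end{equation}
where the supports of the $x_i$ are the connected components of $S_w\setminus\bigcup J_i$. Each factor in \eqref{canonical} is connected and has no leaf, and the closed clusters of the $x_i$ are closed clusters of $w$. The module $M_w$ is the tensor product of the modules of the factors, and $\frg_{NS}(w)$ is the product of their N\'eron-Severi algebras.
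\end{prop}
\begin{proof}
Every element of a leaf is a descent and has a neighbour, so a leaf contains no sink. Thus, if a leaf $J$ meets or is adjacent to a leaf $J'$ attached to $u'$, then $J\cup J'$ is a connected subset of $S_w\setminus\{u'\}$. This gives $J\subseteq J'$, and $J=J'$ by symmetry.

Let $J$ be a leaf attached to $u$, and write $w=xw_J$. Then $\calI_x$ is the subgraph of $\calI_w$ induced on $S_w\setminus J$. No arrow enters $J$, so $x$ and $w$ have the same sinks and the same closed clusters. The leaves of $x$ avoid the sink $u$, so they are exactly the other leaves of $w$. The element $w_J$ has a single cluster and no leaf. This proves the combinatorial statements.

Since $B_{w_J}=R\otimes_{R^{W_J}}R$, the module $M_x\otimes_{R^{W_J}}R$ is a summand of $\BS(\underline w)$, and it is non-zero in the lowest degree. We have $\frh^*=V'\oplus V''$, where $V'=(\frh^*)^{W_J}$ and $V''=\Span\{\alpha_s\mid s\in J\}$. The $W_J$-invariants of positive degree in $\Sym(V'')$ lie in $\Sym^{\geq2}(V'')$, so they kill $M_x$ by \eqref{square}. Therefore
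$$M_x\otimes_{R^{W_J}}R\cong M_x\otimes_\bbR M_{w_J},$$
with $V'$ acting on the first factor and $V''$ on the second. The space $V'$ surjects onto the dual of the span of the coroots of $S_x$. By (L3), the tensor product is an irreducible Lefschetz module with Lie algebra $\frg_{NS}(x)\times\frg_{NS}(w_J)$. In particular it is indecomposable, so it is $M_w$.

Finally, if $w=xx'$ with disjoint, non-adjacent supports, then $V$ splits accordingly and $\BS(\underline w)=\BS(\underline x)\otimes_\bbR\BS(\underline x')$. We conclude in the same way.
\end{proof}

\subsection{Splitting of the quadratic relations}\label{splitting}

In this subsection and the next we assume that $\frg_{NS}(w)=\frg_1\times\frg_2$ with $\frg_1,\frg_2\neq0$. We use the notation of Proposition \ref{positive}, and the indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$.

Let $E_i\subseteq E$ be the annihilator of $\{\lambda\in V\mid\lambda\one_i=0\}$, and put $S_i=\{s\in S_w\mid\omega_s\one_i\neq0\}$. Thus $S_i$ is the non-empty set of coordinates that do not vanish identically on $E_i$. Since $V$ embeds into $M_w$, we have
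$$E=E_1+E_2,\qquad S_w=S_1\cup S_2.$$
We call the elements of $S_1\cap S_2$ \emph{mixed}. Fix $\rho\in\calC$, and let $\mu,\nu\in V^*=E$ be the differentials of $P_1$ and $P_2$ at $\rho$. By Proposition \ref{positive},
\begin{equation}\label{munu}
\mu\in E_1,\qquad\nu\in E_2,\qquad\mu,\nu\geq0,\qquad\mu_s>0\iff s\in S_1,\qquad\nu_s>0\iff s\in S_2.
\end{equation}

The next lemma adapts the argument of \cite[\S4.1]{P1} to forms that may be degenerate. Let $K_i=\{A\in K\mid E_j\subseteq\rad A\}$.

\begin{lemma}\label{Ksplit}
Every $A\in K$ satisfies $A(E_1,E_2)=0$. We have $K=K_1\oplus K_2$, and the components $A^{(i)}\in K_i$ of $A$ satisfy $\rad A\subseteq\rad A^{(i)}$.
\end{lemma}
\begin{proof}
For any $A\in\Sym^2(V)$, the three terms of
$$A\one=A\one_1\otimes\one_2+2\sum_{s,t}A_{st}\,\omega_s\one_1\otimes\omega_t\one_2+\one_1\otimes A\one_2$$
have different bidegrees. As $V\one_i\cong E_i^*$, the middle term vanishes if and only if $A(E_1,E_2)=0$. The vector $A\one_i$ depends only on the restriction of $A$ to $E_i$.

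Now let $A\in K$. Then $A(E_1,E_2)=0$, so $E_1\cap E_2\subseteq\rad A$. We can thus define $A^{(i)}(v_1+v_2,v_1'+v_2')=A(v_i,v_i')$ for $v_k,v'_k\in E_k$. By the first paragraph $A^{(i)}\in K$. The last claim follows from $A^{(i)}(v,v_1'+v_2')=A(v,v_i')$.
\end{proof}

\begin{prop}\label{types}
For each cluster $Z$, one of the following holds for a suitable choice of $(i,j)$.
\begin{enumerate}[(a)]
\item $q^Z\in K_i$, and $Z\cup Z^+$ is disjoint from $S_j$.
\item $W_Z$ is finite, all elements of $Z$ are mixed, and $Z^+=\{u\}$ for a sink $u\notin S_i$. Moreover $(q^Zv)_s=0$ for all $s\in Z$ and $v\in E_j$.
\item $q^Z\in K_i$, and $Z$ is closed, affine and contained in $S_j$.
\end{enumerate}
In particular, $Z^+$ never contains a mixed element.
\end{prop}
\begin{proof}
Fix a reduced expression of $w$ and order the clusters by the position of their last letter. If a cluster $Y$ is contained in $Z^+$, then $Y$ precedes $Z$. Indeed, the last letter $r$ of $Y$ receives an arrow from some $s\in Z$, and there is no arrow back, so $s$ occurs only after $r$. We argue by induction along this order.

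By Lemma \ref{Ksplit}, both components of $q^Z$ vanish outside the rows and columns indexed by $Z\cup Z^+$. So they are combinations of $q^Z$ and of the $q^Y$ with $Y\subseteq Z^+$. The projection $K\to K_2$ is therefore triangular, and its diagonal entries are $0$ or $1$. Exchanging the two factors if necessary, we may assume that
$$A:=(q^Z)^{(2)}=\sum_{Y\subseteq Z^+}b_Yq^Y.$$
We prove the statement with $(i,j)=(1,2)$. Put $A'=q^Z-A\in K_1$, and let $F$ be the union of the sets $Y\cup Y^+$ with $b_Y\neq0$. The rows of $A$ outside $F$ vanish, so
\begin{equation}\label{rows}
(q^Zv)_s=(A'v)_s=0\qquad\text{for }s\notin F,\ v\in E_2.
\end{equation}

\emph{Step 1: $Z\cap F$ is disjoint from $S_1$.} Let $s\in Z\cap Y^+$ with $b_Y\neq0$. Since $Z^+\neq\emptyset$, the vertex $s$ is not a sink. So $Y$ is of type (a) by induction. Also by induction, for every cluster $Y'\subseteq Z^+$ the $K_1$-component of $q^{Y'}$ is a combination of $q^{Y'}$ and of forms $q^{\{u\}}$ with $u$ a sink. As $Y$ is not a sink, $q^Y\in K_1$ would imply that $q^Y$ has coefficient $b_Y$ in $A^{(1)}=0$. Hence $q^Y\in K_2$, and (a) gives $s\notin S_1$.

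\emph{Step 2: if $s\in Z$, $r\in Z^+$ and $s\to r$, then $\mu_r\nu_s=0$.} By Step 1 and \eqref{rows}, we have $\mu_s(q^Z\nu)_s=0$ for all $s\in Z$. Therefore
$$0=q^Z(\mu,\nu)=\sum_{r\in Z^+}\mu_r(q^Z\nu)_r=-\sum_{\substack{s\in Z,\ r\in Z^+\\ s\to r}}a_{sr}\mu_r\nu_s.$$
All terms of the last sum are non-negative by \eqref{munu}.

\emph{Step 3: if $\nu_s=0$ for some $s\in Z$, then (a) holds.} In this case $s\in S_1$, so $s\notin F$ by Step 1. Then \eqref{rows} gives $\nu_r=0$ whenever $s\to r$. Iterating, $\nu$ vanishes on $Z\cup Z^+$. So this set is disjoint from $S_2$, and $E_2\subseteq\rad q^Z$.

\emph{Step 4: if $Z\subseteq S_2$, then (b) or (c) holds.} Put $Z_0=Z\setminus F$ and $T=(Z\cap F)\cup Z^+$. By Steps 1 and 2, $T$ is disjoint from $S_1$. Hence $\nu>0$ on $Z_0\sqcup T=Z\cup Z^+$. If $T=\emptyset$, then $Z$ is closed and $q^Z=A'\in K_1$. So $q^Z\nu=0$, and (PF) gives (c).

Assume $T\neq\emptyset$. Let $G$ and $X$ be the $Z_0\times Z_0$ and $Z_0\times T$ blocks of $A'$. They are also blocks of $q^Z$. So $G$ is the restriction of $q$ and $X\leq0$, and each connected component of $Z_0$ indexes a non-zero row of $X$. By \eqref{rows}, we have $G\nu|_{Z_0}=-X\nu|_T$. Applying (PF) to each component, we see that $G$ is positive definite and $G^{-1}\geq0$.

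The rank of $A'$ equals the rank of its restriction to $E_1$, because $E_2\subseteq\rad A'$. The coordinates in $T$ vanish on $E_1$, so this rank is at most the dimension of the projection of $E_1$ to $\bbR^{Z_0}$. It is also at least $|Z_0|$. Hence the projection is onto, so that $Z_0\subseteq S_1$, and $A'$ has rank exactly $|Z_0|$. It follows that
\begin{equation}\label{schur}
A'|_{T\times T}={}^tX\,G^{-1}X\geq0.
\end{equation}

Let $r\in Y$ with $b_Y\neq0$. Then $r\in T$ and $A'_{rr}=-2b_Y$, so $b_Y<0$. If there were an arrow $r\to r'$, then \eqref{K} would give $A'_{rr'}=a_{rr'}b_Y<0$. Then $r'$ would lie in both $Z_0\cup T$ and $F$, hence in $T$, contradicting \eqref{schur}. So every $Y$ with $b_Y\neq0$ is a sink. Consequently $F\subseteq Z^+$, $Z_0=Z$ and $T=Z^+$.

Now $Z_0$ is connected, so $G^{-1}>0$. No column of $X$ is zero, so all entries of \eqref{schur} are positive. Looking at the diagonal, we find that every element of $Z^+$ lies in some $Y$ with $b_Y\neq0$, and so is a sink. Distinct sinks are not adjacent, so by \eqref{K} they would give a zero entry. Thus $Z^+$ is a single sink, and (b) holds.
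\end{proof}

\subsection{Detecting leaves}

So far we have only used the graph $\calI_w$. The volume polynomial supplies the missing information.

\begin{prop}\label{leaf}
Every cluster of type (b) is a leaf.
\end{prop}
\begin{proof}
Let $J$ be such a cluster, with $J^+=\{u\}$, and write $D=D_{\omega_u}$. The elements of $J$ are mixed, so no arrow enters $J$ from another cluster. Hence $J$ is a connected component of $S_w\setminus\{u\}$, and the rows of $q^J$ indexed by $J$ are the simple roots. Condition (b) now says that $\omega_u\one_i=0$ and $\alpha_s\one_j=0$ for all $s\in J$.

Write $V=V'\oplus V''$, with $V'=\Span\{\omega_r\mid r\notin J\}$ and $V''=\Span\{\alpha_s\mid s\in J\}$. By Proposition \ref{positive}, the rational function $DP_w/P_w=DP_j/P_j$ is non-zero and invariant under translation by $V''$.

Let $w=xy$ be as in \eqref{xy}, and decompose $\lambda=\lambda'+\lambda''$ accordingly. As $\lambda'$ is fixed by $W_J$, we have
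$$\partial_ye^\lambda=e^{\lambda'}\big(P_y(\lambda'')+\beta+\cdots\big),\qquad\beta=\frac{\partial_y\big((\lambda'')^{\ell(y)+1}\big)}{(\ell(y)+1)!}\in V'',$$
where the omitted terms lie in $\Sym^{\geq2}(V'')$. Put $c(\lambda'')=\beta(\alpha_u^\vee)$. Applying $\partial_x$, evaluating at $0$ and using \eqref{square}, we obtain
$$P_w(\lambda)=P_y(\lambda'')P_x(\lambda')+c(\lambda'')\,DP_x(\lambda'),\qquad D^2P_x=0.$$
Therefore
$$\frac{P_w}{DP_w}(\lambda)=\frac{P_x}{DP_x}(\lambda')+\frac{c(\lambda'')}{P_y(\lambda'')}.$$
The last term is independent of $\lambda''$ and homogeneous of degree $1$. So $c=0$.

Choose $\lambda''$ positive on the simple coroots of $J$. For $s\in J$, the number $\beta(\alpha_s^\vee)=\partial_s\beta$ is zero if $sy<y$. If $sy>y$, it equals $P_{sy}(\lambda'')$, which is positive by Lemma \ref{chev}. Suppose that $y\neq w_J$, so that the second case occurs. The matrix $q|_J$ has a positive inverse, so $\beta=\sum_{s\in J}c_s\alpha_s$ with all $c_s>0$. Then $c(\lambda'')=-\sum_sc_sa_{su}<0$, a contradiction. Hence $y=w_J$.
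\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $W$ be a Coxeter group and let $w\in W\setminus\{e\}$. Assume that no closed cluster of $w$ is affine; this always holds if $W$ is finite. Write $w=x_1\cdots x_mw_{J_1}\cdots w_{J_k}$ as in \eqref{canonical}. Then
$$M_w\cong\bigotimes_{i=1}^mM_{x_i}\otimes\bigotimes_{i=1}^kM_{w_{J_i}},\qquad\frg_{NS}(w)=\prod_{i=1}^m\aut(M_{x_i})\times\prod_{i=1}^k\aut(M_{w_{J_i}}).$$
Each factor $\aut(M_z)$ is simple. If $\dim M_z=2N$, it is $\frsp_{2N}(\bbR)$ for $\ell(z)$ odd and $\frso_{N,N}(\bbR)$ for $\ell(z)$ even.

In particular, $\frg_{NS}(w)=\aut(M_w)$ if and only if $\ell(w)=2$, or $w$ is connected and has no leaf.
\end{theorem}
\begin{proof}
For the product formula, Proposition \ref{reduction} lets us assume that $w$ is connected and has no leaf. Suppose that $\frg_{NS}(w)$ is not simple, and apply \S\ref{splitting}. Type (b) is excluded by Proposition \ref{leaf} and type (c) by hypothesis, so all clusters are of type (a). Then no vertex is mixed, and each edge of $\calI_w$ lies entirely in $S_1$ or entirely in $S_2$. Both sets are non-empty, which contradicts connectedness. So $\frg_{NS}(w)$ is simple, and Proposition \ref{maximal} identifies it. The form $\phi$ is symmetric exactly when $\ell(w)$ is even.

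For the last claim, suppose that \eqref{canonical} has at least two factors. Then $\frg_{NS}(w)$ is not simple, so it can equal $\aut(M_w)$ only if $\dim M_w=4$. This forces $\ell(w)=2$. Conversely, if $\ell(w)=2$, then $\frg_{NS}(w)=\frsl_2(\bbR)\times\frsl_2(\bbR)=\frso_{2,2}(\bbR)$.
\end{proof}

An element without sinks has no leaf, so we recover the main theorem of \cite{P1}. For finite $W$ the sizes of the factors are given by Kazhdan-Lusztig polynomials, since $\dim M_z=\sum_{y\leq z}p_{y,z}(1)$.

\begin{example}
Let $W$ be of type $B_3$, with $m_{st}=3$ and $m_{tu}=4$. It is observed in \cite{P1} that $usts$ and $stut$ have isomorphic graphs, although only the second has a simple N\'eron-Severi algebra. The reason is that $sts$ is the longest element of $W_{\{s,t\}}$, while $tut$ is not the longest element of $W_{\{t,u\}}$. So $usts$ has the leaf $\{s,t\}$ and $stut$ has no leaf. The algebras are $\frsl_2(\bbR)\times\frsp_6(\bbR)$ and $\frso_{6,6}(\bbR)$ respectively.
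\end{example}

\begin{example}
Let $w$ be a Coxeter element of an irreducible finite Coxeter group of rank $n$. Its leaves are the end vertices of the Coxeter graph whose neighbour is a sink. If there are $k$ of them and $N=2^{n-k-1}$, then $\frg_{NS}(w)$ is $\frsl_2(\bbR)^k\times\frsp_{2N}(\bbR)$ for $n-k$ odd, and $\frsl_2(\bbR)^k\times\frso_{N,N}(\bbR)$ for $n-k$ even.
\end{example}

\begin{example}\label{affine}
The hypothesis of Theorem \ref{main} is needed. Let $W$ be infinite dihedral, and let $w$ have length $\ell\geq3$ and descent $t$. Then $w$ is connected and has no leaf. Here $q=\alpha_t^2/2$, so $\alpha_t^2$ acts by zero and $IH_w=U\otimes\bbR[\alpha_t]/(\alpha_t^2)$. Since $\dim IH_w=2\ell$, hard Lefschetz gives $U\cong L(\ell-1)$. Hence $\frg_{NS}(w)=\frsl_2(\bbR)\times\frsl_2(\bbR)$, acting on $L(\ell-1)\otimes L(1)$.
\end{example}

\appendix
\section{Appendix: Elements with a closed affine cluster}

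Without any hypothesis on $w$, the only new kind of simple factor is the one in Example \ref{affine}.

\begin{theorem}
Let $W$ be any Coxeter group and let $w\in W\setminus\{e\}$. Every simple ideal of $\frg_{NS}(w)$ is either the full Lie algebra $\aut$ of its tensor factor, or is isomorphic to $\frsl_2(\bbR)$. Ideals which are not of the first kind come only from those $x_i$ in \eqref{canonical} whose support is a single affine cluster, and each such $x_i$ contributes at most one.
\end{theorem}
\begin{proof}
By Proposition \ref{reduction} we may assume that $w$ is connected and has no leaf. Let $\frg_2$ be the product of the simple ideals containing $h_t$ for some descent $t$. These are of the first kind by Proposition \ref{maximal}. Let $\frg_1$ be the complementary ideal, and assume $\frg_1\neq0$. We must show that $S_w$ is an affine cluster and that $\frg_1\cong\frsl_2(\bbR)$.

By Proposition \ref{leaf}, all clusters are of type (a) or (c). If $Z$ contains a descent $t$, then row $t$ of $q^Z$ is $\alpha_t$. Since $\alpha_t\in\frg_2$, it vanishes on $E_1$, so it cannot vanish on $E_2$. Hence
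\begin{equation}\label{desc}
q^Z\in K_2\qquad\text{for every cluster $Z$ containing a descent.}
\end{equation}

Suppose that there are several clusters. An arrow between two clusters starts in a cluster of type (a), say with indices $(i,j)$, and its head is not in $S_j$. So it ends in a cluster of type (a) with the same indices, or of type (c) with the opposite ones. By connectedness, there is a single pair $(i,j)$ such that $q^Z\in K_i$ for all $Z$ of type (a) and $q^Z\in K_j$ for all $Z$ of type (c). In particular $S_j$ is contained in the union of the clusters of type (c).

By Proposition \ref{positive}, the polynomial $P_j$ vanishes at $\sum_{s\notin S_j}\omega_s$, and hence so does $P_w$. By Lemma \ref{chev}, some descent lies in $S_j$, and so in a cluster of type (c). On the other hand, let $t$ be the last letter of a reduced expression that belongs to a cluster of type (a). The clusters of type (c) are closed, so no neighbour of $t$ occurs after it, and $t$ is a descent. These two descents contradict \eqref{desc}.

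Therefore $S_w$ is a single cluster, necessarily of type (c), and $E_1\subseteq\rad q$ by \eqref{desc}. The invariant $q$ acts by zero on $M_w$. Its component of bidegree $(2,2)$ gives
$$\sum_{s,t}q_{st}\,\pi_1(\omega_s)\otimes\pi_2(\omega_t)=0.$$
Apply the second factor to $\one_2$ and pair with $v\in E_2$. We get $\pi_1(q(\cdot,v))=0$. As $E=E_2+\rad q$, the map $\pi_1$ kills all the simple roots, and by (PF) these span a hyperplane in $V$. So $\pi_1(V)$ is a line, and $\frg_1=\frg(V,M_1)$ is spanned by a single $\frsl_2$-triple.
\end{proof}

\end{document}
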